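\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dist}{dist}

\title[Widder's theorem for the filtration equation]{A Carleson type estimate and Widder's theorem for the filtration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a non-negative distributional solution of $u_t=\Delta\ph(u)$ in $\R^N\times(0,T)$ has an initial trace and is determined by it whenever $s\ph'(s)/\ph(s)$ is bounded for large $s$. No growth condition is imposed on the solution. The proof rests on a Carleson estimate at the initial time. We also show that uniqueness can fail if $s\ph'(s)/\ph(s)$ is allowed to grow, however slowly.
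\end{abstract}
\maketitle

\section{Introduction}
We consider non-negative solutions of the filtration equation
\begin{equation}\label{PDE}
u_t=\Delta\ph(u).
\end{equation}
The function $\ph:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, with $\ph(0)=0$. Our only structural assumption is
\begin{equation}\label{H}
\lim_{\lambda\downarrow1}\ \limsup_{s\to\infty}\frac{1+\ph(\lambda s)}{1+\ph(s)}=1 .
\end{equation}
It holds if $\ph(s)/s^m$ is eventually non-increasing for some $m$. For differentiable $\ph$ this means that
\begin{equation}\label{index}
s\ph'(s)\le m\,\ph(s)\qquad\text{for large }s.
\end{equation}
By a \emph{solution} we always mean a function $u\ge0$ such that $u$ and $\ph(u)$ are locally integrable and \eqref{PDE} holds in the sense of distributions. A Radon measure $\mu$ is its \emph{initial trace} if $u(\cdot,t)\to\mu$ as distributions when $t\to0$ outside a null set.

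Our subject is Widder's theorem \cite{W,Ar}. For the heat equation it says that every non-negative solution in $\R^N\times(0,T)$ has an initial trace, and that two such solutions with the same trace coincide. Positivity thus replaces the growth condition which is needed for solutions that change sign. The theorem has been extended to \eqref{PDE} for several classes of nonlinearities, with a separate proof for each class (see Section \ref{earlier} and the monographs \cite{DaK,V}). As far as we know it has remained open for general $\ph$, and even for $\ph(s)=s\log(1+s)$. We prove the following.

\begin{theorem}\label{widder}
Assume \eqref{H}. Every solution of \eqref{PDE} in $\R^N\times(0,T)$ has an initial trace, and two solutions with the same initial trace agree almost everywhere.
\end{theorem}

Bounded solutions are unique under very weak assumptions on $\ph$ \cite{BC}, so one might expect \eqref{H} to be superfluous. It is not. In fact the constant $m$ in \eqref{index} cannot be replaced by any function tending to infinity.

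\begin{theorem}\label{example}
Let $\omega:[0,\infty)\to[2,\infty)$ satisfy $\omega(s)\to\infty$ as $s\to\infty$. There is $\ph\in C^\infty([0,\infty))$ with $\ph(0)=0$, $\ph'>0$ and
\[
s\ph'(s)\le\omega(s)\ph(s)\qquad\text{for all }s\ge0,
\]
such that, for every $N\ge1$, \eqref{PDE} has two different non-negative solutions in $C^\infty(\R^N\times[0,1])$ with the same initial values.
\end{theorem}

\subsection{The main tool: a Carleson estimate at the initial time}
We call $U$ a \emph{potential} of the solution $u$ if $\Delta U=u$ and $U_t=\ph(u)$. We write $U(t)$ for $U(\cdot,t)$, and $U(0)$ for its limit in $L^1_{loc}$ as $t\to0$ when this limit exists. Suprema and infima of measurable functions are essential ones.

\begin{theorem}\label{carleson}
Assume \eqref{H} and let $\delta\in(0,1)$. Let $U,V$ be potentials of solutions $u,v$ in $B_{16R}\times(0,T)$, and assume that $U(0)$ and $V(0)$ exist and satisfy $U(0)\le V(0)$. There is $C=C(N,\ph,\delta)>2$ such that for $0<t<T/C$
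\[
\sup_{B_R}\big(U(t)-V((1+\delta)t)\big)\le C\inf_{B_R}\int_0^{Ct}\big(1+\ph(u(\cdot,s))\big)\,ds .
\]
\end{theorem}

If $u$ has trace zero we may take $V=0$ and $U=\int_0^t\ph(u)\,ds$. The estimate then has the familiar form $\sup_{B_R}U(t)\le C\inf_{B_R}U(Ct)+C^2t$. What matters is that $C$ is independent of the solutions, and that no relation between $R$, $t$ and the size of $u$ is required. We may therefore let $R\to\infty$, which reduces Theorem \ref{widder} to a problem about bounded functions.

The idea comes from Avelin and Julin \cite{AJ}. A Carleson estimate is usually proved by playing a decay estimate against a Harnack estimate along a sequence of points at which the solution grows geometrically. This argument is due to Caffarelli, Fabes, Mortola and Salsa \cite{CFMS}; see also Domar \cite{Do}, and Salsa \cite{Sa} for linear parabolic equations. Avelin and Julin showed, for elliptic equations with a non-homogeneous drift, that it still gives a constant independent of the solution if both estimates are used at a critical radius determined by the level of the solution.

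In \cite{AJ} there is a level beyond which the equation behaves like a homogeneous one. For \eqref{PDE} there is none, since $\ph$ may alternate between slow and fast diffusion indefinitely. We therefore recompute the critical radius at every step, and we allow steps which go backward in time and lower the level. The time spent on these steps pays for the waiting times in the Harnack estimates.

\subsection{Consequences for the theory of nonlinear diffusion}\label{earlier}
For $\ph(s)=s^m$ with $m>1$, the Widder theory is due to Aronson and Caffarelli \cite{AC}, B\'enilan, Crandall and Pierre \cite{BCP}, and Dahlberg and Kenig \cite{DK1,DK4}. It was recently extended to equations with rough weights in \cite{GMPS}. For $m<1$, Herrero and Pierre \cite{HP} proved uniqueness of strong solutions with locally integrable data. The Stefan nonlinearity $(s-1)_+$ is treated in \cite{AK,Ko}.

The results closest to ours are those of Dahlberg and Kenig \cite{DK2,DK3} for continuous solutions. They assume that $s\ph'/\ph$ lies between two positive constants on $(0,\infty)$, and that for some $a>0$ and all large $s$
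\[
\text{either}\quad \frac{s\ph'(s)}{\ph(s)}\ge1+a\qquad\text{or}\qquad \frac{(N-2)_+}{N}+a\le\frac{s\ph'(s)}{\ph(s)}\le1-a ,
\]
the same alternative holding throughout. Pierre \cite{P} allows any locally Lipschitz $\ph$, but his solutions are integrable over $\R^N$ and bounded for positive times.

Of the assumptions in \cite{DK2,DK3}, Theorem \ref{widder} keeps only the upper bound at infinity, and it does not ask the solution to be continuous or locally bounded. It applies to every concave $\ph$ and to every regularly varying $\ph$, such as $\ph(s)\sim s(\log s)^p$ with $p\in\R$. It also applies when $s\ph'/\ph$ oscillates between $0$ and a large constant. We do not address which measures occur as traces, and we do not claim that \eqref{H} is necessary for an individual $\ph$.

\subsection{Organization of the paper}
Section \ref{prel} introduces potentials and reduces matters to a function which is bounded above. Section \ref{decaysec} contains a maximum principle and the decay estimate, and Section \ref{possec} the Harnack type estimates. Theorem \ref{carleson} is proved in Section \ref{proofsec}, and Theorems \ref{widder} and \ref{example} in Section \ref{widdersec}.

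\section{Preliminaries}\label{prel}
We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $\chi_E$ for the indicator function of $E$. We use Kato's inequality \cite{Ka} in the following form: if $f,g\in L^1_{loc}$ and $\Delta f\ge g$, then $\Delta f_+\ge g\chi_{\{f>0\}}$.

Until Section \ref{exsec} we assume \eqref{H} and fix $\delta\in(0,1)$. Put
\begin{gather*}
\psi(s)=\ph(s)+2-e^{-s},\\
\Theta(z)=\sup\{\ph(a)-(1+\delta)\ph(b):\ a,b\ge0,\ a-b\le z\}.
\end{gather*}
The function $\psi$ is strictly increasing, $\psi(0)=1$, and $1+\ph\le\psi\le2+\ph$.

\begin{lemma}\label{algebra}
There is $m=m(\ph)>0$ such that
\begin{equation}\label{doubling}
\psi(\lambda s)\le3\lambda^m\psi(s)\qquad\text{for }\lambda\ge1,\ s\ge0 .
\end{equation}
There are also $\eta\in(0,1)$ and $C_0>1$, depending on $\ph$ and $\delta$, such that
\[
\Theta(0)\le0,\qquad\Theta(\eta)\le\delta,\qquad\Theta(z)\le C_0\psi(z)\quad\text{for }z\ge0 .
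\]
\end{lemma}
\begin{proof}
By \eqref{H} for large $s$, and by uniform continuity for the remaining $s$, there is $\eta\in(0,1)$ with
\begin{equation}\label{eta}
\ph((1+\eta)s+\eta)\le(1+\delta)\ph(s)+\delta\qquad\text{for all }s\ge0 .
\end{equation}
For $\delta=1/2$ this gives $1+\ph((1+\eta)s)\le\frac32(1+\ph(s))$, and \eqref{doubling} follows by iteration. The first two bounds on $\Theta$ follow from monotonicity and \eqref{eta}. For the third, let $a-b\le z$. If $a\le(1+\eta)b+\eta$ we use \eqref{eta}. Otherwise $\eta b<z$, so $a\le2z/\eta$ and $\ph(a)\le3(2/\eta)^m\psi(z)$.
\end{proof}

The time scale attached to a level $M>0$ and a radius $r>0$ is
\[
\tau(M,r)=\frac{M}{\psi(M/r^2)} .
\]
It is strictly increasing in $r$, and if $\ph$ is unbounded its range is $(0,M)$. By \eqref{doubling}, for $\lambda\ge1$,
\begin{equation}\label{tau}
\tau(M',r')\le3\lambda^{3m+1}\tau(M,r)\qquad\text{if }\ \lambda^{-1}M\le M'\le\lambda M,\quad r'\le\lambda r .
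\end{equation}

Let $\Omega$ be a ball or $\R^N$, and let $u$ be a solution in $\Omega\times(0,T)$. If $s$ and $t$ are Lebesgue points of the map $t\mapsto u(t)\in L^1_{loc}(\Omega)$, then $u(t)-u(s)=\Delta\int_s^t\ph(u)$. Fix such an $s$ and a subharmonic function $U(s)$ with $\Delta U(s)=u(s)$. Then $U(t)=U(s)+\int_s^t\ph(u)$ is a potential of $u$, and the other potentials differ from it by a harmonic function of $x$.

The map $t\mapsto U(t)\in L^1_{loc}$ is continuous and non-decreasing, and each $U(t)$ is subharmonic, hence locally bounded above. A decreasing family of subharmonic functions either tends to $-\infty$ locally uniformly or converges in $L^1_{loc}$ \cite[Theorem 4.1.9]{Ho}. In the second case $U(0)$ exists, $\ph(u)$ is locally integrable up to $t=0$, and the measure $\Delta U(0)\ge0$ is the initial trace of $u$.

The next lemma replaces local boundedness of $u$. Its proof uses a truncation which is standard in pluripotential theory.

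\begin{lemma}\label{energy}
If $K\subset\Omega$ is compact, $t_1<T$ and $c\in\R$, then $u\ph(u)\chi_{\{U>-c\}}$ is integrable over $K\times(0,t_1)$.
\end{lemma}
\begin{proof}
We may take $K=\overline B_r$ with $B_{4r}\Subset\Omega$. After subtracting a constant, $U\le-1$ in $B_{4r}\times(0,t_2)$ for some $t_2>t_1$. Let $q=A(|x|^2-4r^2)$, with $A>0$ so large that $q\le-c$ in $B_r$. In $B_{4r}\times(0,t_2)$ the function $Y=\max\{U,q\}$ is bounded and subharmonic in $x$, and $Y=q$ for $|x|\ge2r$. Moreover
\[
Y_t=\ph(u)\chi_{\{U>q\}},\qquad \Delta Y\ge u\chi_{\{U>q\}} .
\]
For $s>0$, its space-time mollifications satisfy
\[
\int_s^{t_1}\!\!\int_{B_{3r}}Y^\eps_t\,\Delta Y^\eps\le\frac12\int_{B_{3r}}|\nabla Y^\eps(s)|^2 .
\]
By Caccioppoli's inequality for bounded subharmonic functions, the right side is bounded independently of $\eps$ and $s$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{Reduction argument}\label{reduction}
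The difference of two potentials need not be locally bounded above, so we modify it. The use of potentials together with a shift in time goes back to Pierre \cite{P}.

Let $U,V$ be potentials of solutions $u,v$ in $B_{16R}\times(0,T)$, and assume that $U(0)$ exists. Fix $t_0>0$ and a Lebesgue point $\eps$ of $t\mapsto v(t)$ with $\eps+2t_0<T$. Let $P_n\ge0$ be the Green potential of $(v(\eps)-n)_+$ in $B_{15R}$. Then $P_n\downarrow0$ a.e.\ as $n\to\infty$. Since $\Delta(V(\eps)+P_n)=\min\{v(\eps),n\}$ is bounded, there is a constant $c_n$, independent of $U$, with $V(\eps)+P_n\ge-c_n$ in $B_{12R}$. In $B_{12R}\times[0,t_0]$ we define
\begin{equation}\label{Z}
Z(t)=U(t)-V(\eps+(1+\delta)t)-2P_n,\qquad\tilde v(t)=v(\eps+(1+\delta)t).
\end{equation}
Then
\begin{equation}\label{Zeq}
Z_t=\ph(u)-(1+\delta)\ph(\tilde v),\qquad\Delta Z\ge u-\tilde v,\qquad Z\le U+c_n-P_n .
\end{equation}
In particular $Z$ is bounded above. On $\{Z>0\}$ we have $U>-c_n$ and $P_n<c_n+\sup U$, so $V(\eps+(1+\delta)t)\ge-c_n-P_n$ is bounded below there as well. Lemma \ref{energy} gives
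\begin{equation}\label{integrable}
\big(u\ph(u)+\tilde v\ph(\tilde v)\big)\chi_{\{Z>0\}}\in L^1(B_{12R}\times(0,t_0)).
\end{equation}
For $x\in B_{12R}$ and $0<t\le t_0$ we put
\[
Z^*(x,t)=\lim_{r\to0}\ \sup_{B(x,r)\times(0,t)}Z ,
\]
which is upper semicontinuous in $x$. Finally, let
\[
w(t)=U(t)-U(0)+2t=\int_0^t(2+\ph(u))\,ds,\qquad0\le t<T .
\]
This function is non-negative and increasing in $t$, and
\begin{equation}\label{weq}
w_t\ge\psi(u),\qquad\Delta w\le u .
\end{equation}
Under the assumptions of Theorem \ref{carleson} we have in addition
\begin{equation}\label{Zw}
Z(0)\le0,\qquad Z(t)\le w(t_0)\quad\text{for }0\le t\le t_0 .
\end{equation}

\section{Decay estimates}\label{decaysec}
We want to compare $Z$ and $w$ with barriers. Their derivatives are merely integrable, so we first need a maximum principle in this setting. The first half of its proof is a form of the Lewy--Stampacchia inequality \cite{LS}.

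\begin{lemma}\label{MP}
Let $B'\Subset B$ be balls and $Q=B\times(t_1,t_2)$. Let $f\in W^{1,1}(t_1,t_2;L^1(B))$ be bounded and non-negative, with $f(t_1)=0$ and $f=0$ for $x\notin B'$. Assume that
\[
-\Delta f(t)\le a(t)\quad\text{for a.e. }t,\qquad f_t\le b,\qquad ab=0\quad\text{a.e.},
\]
where $a,b\in L^1(Q)$ are non-negative. Assume also that either $b$ is bounded, or $a\le C+\alpha$ and $b\le C+\ph(\beta)$ for functions $\alpha,\beta\ge0$ with $\alpha\ph(\alpha),\beta\ph(\beta)\in L^1(Q)$. Then $f=0$.
\end{lemma}
\begin{proof}
Extend $f$, $b$ and $\beta$ by zero to $t<t_1$, and let
\[
e(t)=\inf\Big\{\tfrac12\int_B|\nabla F|^2:\ F\in H^1_0(B),\ F\ge f(t)\Big\}.
\]
This function is lower semicontinuous. By mollification, for a.e.\ $t$ we have $f(t)\in H^1_0(B)$ and $\int|\nabla f(t)|^2\le\|f\|_\infty\int a(t)$. Hence $e$ is integrable.

Fix such a $t$ and drop it from the notation. The set
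\[
\{F\in H^1_0(B):\ 0\le-\Delta F\le a\}
\]
is closed and convex. Let $F\ge0$ be the projection of $f$ onto it, and let $g=-\Delta F\in L^1(B)$. Then $\int(f-F)\xi\le0$ for every bounded $\xi$ with $0\le g+\xi\le a$. Therefore $g=a$ on $\{f>F\}$ and $g=0$ on $\{f<F\}$. Testing $-\Delta(f-F)\le a-g$ with $(f-F)_+\in H^1_0\cap L^\infty$ shows that $f\le F$. Thus $gF=gf$.

By truncation, $\int\nabla F\cdot\nabla\tilde F=\int g\tilde F$ for every non-negative $\tilde F\in H^1_0(B)$. If $\tilde F\ge f(t-h)$ with $h>0$, convexity gives
\[
e(t)\le\tfrac12\int|\nabla F|^2\le\tfrac12\int|\nabla\tilde F|^2+\int g\,\big(f(t)-f(t-h)\big).
\]
Consequently $e(t)-e(t-h)\le h\int_Ba(t)b_h(t)$, where the subscript $h$ denotes the average over $(t-h,t)$. Integrating in time we obtain
\[
\frac1h\int_{t-h}^te\le\int_Qa\,b_h\qquad\text{for }t\in(t_1,t_2).
\]
As $h\to0$ we have $ab_h\to ab=0$ a.e. If $b$ is bounded, the right side tends to zero by dominated convergence. In the other case we use $s\ph(s')\le s\ph(s)+s'\ph(s')$ to get
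\[
ab_h\le Ca+C\ph(\beta)_h+\alpha\ph(\alpha)+(\beta\ph(\beta))_h .
\]
This majorant converges in $L^1(Q)$, so again $\int_Qab_h\to0$. Hence $e=0$ a.e., and $f=0$.
\end{proof}

By a \emph{barrier} in $B\times(t_1,t_2)$ we mean a function $\zeta(x,t)=\zeta_0(x)+\lambda t$ with $\lambda\ge0$, $\zeta_0\in C(\overline B)$ and $\Delta\zeta_0\in L^\infty(B)$.

\begin{lemma}\label{comparison}
Let $\zeta\ge0$ be a barrier in $Q=B\times(t_1,t_2)\subset B_{12R}\times(0,t_0)$. Assume that $Z\le\zeta$ at time $t_1$ and outside $B'\times(t_1,t_2)$ for some $B'\Subset B$. If $\zeta_t\ge\Theta(\Delta\zeta)$ a.e.\ on $\{Z>\zeta\}$, then $Z\le\zeta$ in $Q$.
\end{lemma}
\begin{proof}
Let $f=(Z-\zeta)_+$ and
\[
a=(\tilde v-u+\Delta\zeta)_+\chi_{\{f>0\}},\qquad
b=\big(\ph(u)-(1+\delta)\ph(\tilde v)-\zeta_t\big)_+\chi_{\{f>0\}} .
\]
By \eqref{Zeq} and Kato's inequality, $-\Delta f\le a$ and $f_t\le b$. Where $a>0$ we have $u-\tilde v<\Delta\zeta$, and hence $b=0$. By \eqref{integrable}, Lemma \ref{MP} applies with $\alpha=\tilde v\chi_{\{Z>0\}}$ and $\beta=u\chi_{\{Z>0\}}$.
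\end{proof}

Let $L\ge4$ be a number depending only on $N$. It will be fixed in Section \ref{possec}.

\begin{definition}
A quadruple $(x,t,M,r)$ with $x\in B_{3R}$, $0<t\le t_0$, $M>0$ and $0<r\le R/5$ is \emph{admissible} if
\[
Z^*(x,t)\ge M\qquad\text{and}\qquad Z\le LM\quad\text{in }B(x,r)\times(0,t).
\]
\end{definition}

\begin{lemma}[Decay]\label{decay}
Assume \eqref{Zw}. There are $\nu_0=\nu_0(N)\in(0,1)$ and $\kappa=\kappa(N,\ph,\delta)>0$ such that every admissible quadruple has the following properties.
\begin{enumerate}
\item[(i)] The set $E=B(x,r)\cap\{w(t_0)>M/2\}$ satisfies $|E|\ge\nu_0|B_r|$.
\item[(ii)] The time $t'=t-\kappa\tau(M,r)$ is positive, and $Z^*(x',t')\ge M/L$ for some $x'\in B(x,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H$ be the Green potential of $\chi_E$ in $B(x,r)$, and let
\[
\zeta(y)=\frac M2+\frac{2LM}{r^2}\big(|y-x|^2+2NH(y)\big).
\]
Near $\partial B(x,r)$ we have $\zeta\ge LM$. By \eqref{Zw}, the set $\{Z>\zeta\}$ lies in $E\times(0,t)$, where $\Delta\zeta=0=\zeta_t$. Lemma \ref{comparison} gives $Z\le\zeta$. Thus $M\le\zeta(x)$, that is, $H(x)\ge r^2/(8NL)$. On the other hand, H\"older's inequality gives $H(x)\le C(N)r^2(|E|/|B_r|)^{1/N}$.

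(ii) Let $\kappa^{-1}=6C_0(4NL)^m$ and $t''=\max\{t',0\}$. If the claim fails, then $Z(s)\le M/L$ in $B(x,r)$ for $0\le s\le t''$. By Lemmas \ref{algebra} and \ref{comparison},
\[
Z(y,s)\le\frac ML+\frac{2LM}{r^2}|y-x|^2+C_0\,\psi\Big(\frac{4NLM}{r^2}\Big)(s-t'')
\]
in $B(x,r)\times(t'',t)$. Since $t-t''\le\kappa\tau(M,r)$, \eqref{doubling} yields $Z^*(x,t)\le M/4+M/2$, a contradiction.
\end{proof}

\section{Positivity estimates}\label{possec}
In this section we show that a region where $w$ is large expands. The time needed for this is again $\tau(M,r)$, up to a constant.

\begin{lemma}[Expansion of positivity]\label{expansion}
For $\nu\in(0,1)$ there are $c_\nu=c(N,\nu)\in(0,1)$ and $C_\nu=C(N,\ph,\nu)$ with the following property. Assume that $B(x,2r)\subset B_{12R}$, and that $w(s)\ge M>0$ on a set $E\subset B(x,r)$ with $|E|\ge\nu|B_r|$. Then
\[
w(t)\ge c_\nu M\quad\text{in }B(x,r)\qquad\text{whenever }s+C_\nu\tau(M,r)\le t<T .
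\]
\end{lemma}
\begin{proof}
Let $H$ be the Green potential of $M(2r^2)^{-1}\chi_E$ in $B(x,2r)$. Then $0\le H\le M$. The Green function is at least $c(N)r^{2-N}$ on $B(x,r)\times B(x,r)$, so $H\ge2cM$ in $B(x,r)$ for some $c=c_\nu$. Put $\lambda=\psi(cM/(5r^2))$. By \eqref{doubling} we have $M/\lambda\le C_\nu\tau(M,r)$ with $C_\nu=3(5/c)^m$. In $B(x,2r)\times(s,s+M/\lambda)$ consider
\[
\zeta(y,t)=H(y)+cM\Big(\frac{|y-x|^2}{5r^2}-1\Big)-M+\lambda(t-s).
\]
We have $\zeta\le H-cM/5$ and $\zeta(\cdot,s)\le0$. Hence the bounded function $f=(\zeta-w)_+$ vanishes at time $s$, near the lateral boundary, and for $y\in E$. Outside $E$ we have $\Delta\zeta=2NcM/(5r^2)$, so $u>\Delta\zeta$ implies $\psi(u)>\lambda$. By \eqref{weq}, Lemma \ref{MP} applies with
\[
a=(u-\Delta\zeta)_+\chi_{\{f>0\}},\qquad b=(\lambda-\psi(u))_+\chi_{\{f>0\}} .
\]
Thus $w(s+M/\lambda)\ge H-cM\ge cM$ in $B(x,r)$. The claim follows because $w$ increases in time.
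\end{proof}

We now fix $L=\max\{4,1/c_{\nu_1}\}$ with $\nu_1=11^{-N}$. This determines $\nu_0$ and $\kappa$. Then we fix $\gamma=c_{\nu_2}/2$ with $\nu_2=20^{-N}\nu_0$, and define
\[
d(x,M,s)=\sup\{\rho\ge0:\ w(s)\ge\gamma M\ \text{a.e. in }B(x,\rho)\cap B_{16R}\}\in[0,\infty].
\]
This is the distance from $x$ to the set where $w(s)$ is small compared with $M$. It is non-increasing in $M$ and non-decreasing in $s$, and $d(x,M,s)\le d(y,M,s)+|x-y|$.

\begin{lemma}\label{distance}
Assume \eqref{Zw}. There is $C_1=C_1(N,\ph)\ge1$ such that the following holds if $(x,t,M,r)$ is admissible, $s'\ge t_0$, and $s'+C_1\tau(M,r)\le s<T$.
\begin{enumerate}
\item[(i)] $d(x,M,s)\ge20r$.
\item[(ii)] If $L^{-2}M\le M'\le M$ and $d(x,M',s)\le4R$, then
\[
d(x,LM',s')\le d(x,M',s)-10r .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{tau}, the waiting times in the two applications of Lemma \ref{expansion} below are at most $C_1\tau(M,r)$ for a suitable $C_1$.

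For (i), use Lemma \ref{decay}(i) and apply Lemma \ref{expansion} in $B(x,20r)$ at time $t_0$, with level $M/2$ and $\nu=\nu_2$.

For (ii), put $d'=d(x,LM',s')$ and note that $d'\le4R$. If $d'\le10r$, the claim follows from (i). Otherwise let $|z-x|\le d'-r$. Then $w(s')\ge\gamma LM'$ in $B(z,r)$, and $B(z,22r)\subset B_{12R}$. Lemma \ref{expansion} with $\nu=\nu_1$ and the choice of $L$ give $w(s)\ge\gamma M'$ in $B(z,11r)$. These balls cover $B(x,d'+10r)$.
\end{proof}

\section{Proof of Theorem \ref{carleson}}\label{proofsec}

\subsubsection*{Reduction}
If $\ph$ is bounded the theorem is trivial, because its left side is at most $t\sup\ph$. So let $\ph$ be unbounded. Write $t_0$ for the time in the theorem, and set
\[
A=24L^{6m+2},\qquad\theta_0=\frac{4t_0}{\kappa},\qquad\Sigma=\frac{(2A+8)t_0}{\kappa},\qquad s_0=t_0+4C_1\Sigma .
\]
We take $C=\max\{s_0/t_0,2/\gamma\}$, so that $2t_0<s_0<T$. It suffices to prove that the function \eqref{Z} satisfies
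\[
Z^*(\cdot,t_0)\le\gamma^{-1}\inf_{B_R}w(s_0)\qquad\text{in }B_R ,
\]
since we can then let $n\to\infty$ and $\eps\to0$. Suppose instead that
\begin{equation}\label{contra}
Z^*(x_0,t_0)\ge M_0>\gamma^{-1}\inf_{B_R}w(s_0)
\end{equation}
for some $x_0\in B_R$. Note that $M_0>2s_0>\Sigma$.

\subsubsection*{Setup}
We construct points $x_k$, times $t_k\in(0,t_0]$, levels $M_k$, time scales $\theta_k$ and radii $r_k\ge|x_{k+1}-x_k|$. With the notation
\[
\ell_k=\sum_{i<k}r_i,\qquad s_k=s_0-4C_1\sum_{i<k}\theta_i,\qquad d_k=d(x_k,M_k,s_k),
\]
they will satisfy
\begin{gather}
Z^*(x_k,t_k)\ge M_k\ge M_0,\qquad\sum_{i\le k}\theta_i\le\Sigma,\label{I1}\\
d_k+\ell_k\le2R.\label{I2}
\end{gather}
For $k=0$ this follows from \eqref{contra}. Assume that it holds up to the index $k$. Then $x_k\in B_{3R}$, $s_{k+1}\ge t_0$ and $\theta_k<M_k$. Define the \emph{critical radius} $\rho_k>0$ by $\tau(M_k,\rho_k)=\theta_k$, and let
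\[
S_k=\{Z^*(\cdot,t_k)\ge LM_k\},\qquad r_k=\min\{\rho_k,\ R/5,\ \dist(x_k,S_k)\}.
\]
The set $S_k$ is relatively closed in $B_{12R}$. If $r_k>0$, then $(x_k,t_k,M_k,r_k)$ is admissible and $\tau(M_k,r_k)\le\theta_k$, so Lemma \ref{distance}(i) gives $20r_k\le d_k\le2R$. Hence always $r_k<R/5$, and there are two cases.

\emph{Up step.} If $r_k<\rho_k$, let $x_{k+1}$ be a point of $S_k$ at distance $r_k$ from $x_k$, and put
\[
t_{k+1}=t_k,\qquad M_{k+1}=LM_k,\qquad\theta_{k+1}=\theta_k/2 .
\]

\emph{Down step.} If $r_k=\rho_k$, let $x_{k+1}$ be the point given by Lemma \ref{decay}(ii), and put
\[
t_{k+1}=t_k-\kappa\theta_k>0,\qquad M_{k+1}=M_k/L,\qquad\theta_{k+1}=A\theta_k .
\]

\subsubsection*{Control of the time}
We check \eqref{I1} for $k+1$. In both cases $Z^*(x_{k+1},t_{k+1})\ge M_{k+1}$. Summing over the steps $0,\dots,k$ of each type, we have
\[
\sum_{\rm down}\theta_i<\frac{t_0}{\kappa},\qquad
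\theta_{k+1}+\frac12\sum_{\rm up}\theta_i=\theta_0+(A-1)\sum_{\rm down}\theta_i .
\]
Therefore $\sum_{i\le k+1}\theta_i\le2\theta_0+(2A-1)t_0/\kappa\le\Sigma$. If there are $p$ up steps and $q$ down steps among $0,\dots,k-1$, then
\begin{equation}\label{count}
M_k=L^{p-q}M_0,\qquad\theta_k=2^{-p}A^q\theta_0 .
\end{equation}
If step $k$ is a down step, then $\theta_k<t_0/\kappa=\theta_0/4$. This forces $p-q\ge3$, so
\begin{equation}\label{high}
M_k\ge L^3M_0\qquad\text{at a down step.}
\end{equation}
In particular $M_{k+1}\ge M_0$ in both cases.

\subsubsection*{Control of the distance}
We check \eqref{I2} for $k+1$. For an up step, Lemma \ref{distance}(ii) gives
\[
d_{k+1}\le r_k+d(x_k,LM_k,s_{k+1})\le d_k-9r_k ,
\]
and if $r_k=0$ this holds by monotonicity. So \eqref{I2} is preserved.

Now let step $k$ be a down step. By \eqref{high} there is a last index $i<k$ with $M_i=L^{-2}M_k$. Then $M_l\ge M_i$ for $i\le l\le k$, and $M_{k+1}=LM_i$. We will treat the steps $i,\dots,k$ together as a single up step.

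For $i\le l\le k$, let $p_l$ and $q_l$ be the numbers of up and down steps among $l,\dots,k-1$. Then
\[
M_k=L^{p_l-q_l}M_l,\qquad\theta_l=2^{p_l}A^{-q_l}\theta_k,\qquad0\le p_l\le q_l+2 .
\]
Since $l=k-p_l-q_l$, at most $q+3$ indices have $q_l=q$. If $q_l=q\ge1$, then \eqref{tau} with $\lambda=L^{2q}$ and the choice of $A$ give
\[
\tau(M_l,\rho_l)=\theta_l\le(8/A)^q\,\tau(M_k,\rho_k)\le\tau(M_l,4^{-q}\rho_k).
\]
Hence $r_l\le\rho_l\le4^{-q}r_k$. Among the indices with $q_l=0$, which include $k$, let $j$ be one with the largest $r_j$. Then $r_j\ge r_k>0$ and
\begin{equation}\label{loop}
\ell_{k+1}-\ell_i\le r_j\sum_{q\ge0}(q+3)4^{-q}\le5r_j .
\end{equation}
Since $q_j=0$ and $p_j\le2$, we have $L^{-2}M_j\le M_i\le M_j$ and $\tau(M_j,r_j)\le\theta_j\le4\theta_k$. Since $s_k\le s_i$, we also have
\[
d(x_j,M_i,s_k)\le d_i+\ell_j-\ell_i\le4R .
\]
We may therefore apply Lemma \ref{distance}(ii) to $(x_j,t_j,M_j,r_j)$, with $M'=M_i$, $s=s_k$ and $s'=s_{k+1}$. It gives
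\[
d_{k+1}\le\ell_{k+1}-\ell_j+d(x_j,LM_i,s_{k+1})\le d_i+\ell_{k+1}-\ell_i-10r_j .
\]
By \eqref{loop}, $d_{k+1}+\ell_{k+1}\le d_i+\ell_i\le2R$. This completes the induction.

\subsubsection*{Contradiction argument}
Since $\theta_k\le\Sigma$ and $A\ge4$, \eqref{count} shows that $2q-p$ is bounded above. As $p+q=k$, it follows that $p-q\to\infty$. Thus $Z^*(x_k,t_k)\to\infty$, while $x_k\in B_{3R}$. This is impossible, because $Z$ is bounded above. \qed

\section{The Widder theorem}\label{widdersec}

\subsection{Proof of Theorem \ref{widder}}
Both parts of the proof use the following observation about the function \eqref{Z}. Let $M>0$, and assume that $Z(0)\le0$ in $B_R$, that $Z\le M$ in $B_R\times(0,t_0)$, and that $R^2\ge4NM/\eta$. Since $\Theta(\eta)\le\delta$, Lemma \ref{comparison} gives
\begin{equation}\label{liouville}
Z\le2M|x|^2/R^2+\delta t\qquad\text{in }B_R\times(0,t_0).
\end{equation}

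\subsubsection*{Existence of the trace}
Let $V$ be a potential of a solution in $\R^N\times(0,T)$. By Section \ref{prel}, we only have to exclude that $V(t)\to-\infty$ locally uniformly as $t\to0$. Suppose that this happens. Fix $t_0=T/4$, a Lebesgue point $\eps<T/4$, and numbers $M>0$, $n$ and $R$ with $R^2\ge4NM/\eta$. Define $Z$ using $U(t)=V(t+\sigma)+M$, where $\sigma\in(0,\eps)$ is so small that $U(0)\le-c_n$ in $B_R$. Then $Z(0)\le0$ in $B_R$ by \eqref{Zeq}, and $Z\le M$ because $V$ is non-decreasing. We use \eqref{liouville} and $V(t)\le V(t+\sigma)$, and let first $n\to\infty$ and then $R\to\infty$. The result is
\[
M\le V(\eps+(1+\delta)t)-V(t)+\delta t\qquad\text{a.e. in }\R^N\times(0,t_0).
\]
Since $M$ is arbitrary, this is a contradiction.

\subsubsection*{Uniqueness}
Let $u$ and $v$ have the same trace, and let $U,V$ be their potentials. Then $U(0)-V(0)$ is harmonic, so we may assume that it vanishes. We claim that $U(0)\le V(0)$ implies
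\begin{equation}\label{order}
U(t)\le V((1+\delta)t)+\delta t\qquad\text{for }0\le t<T/(1+\delta).
\end{equation}
Let $C$ be as in Theorem \ref{carleson} and let $t_0=T/(2C)$. For every $R\ge1$ the theorem gives
\[
Z\le M:=C\inf_{B_1}\int_0^{T/2}(1+\ph(u))\,ds<\infty\qquad\text{in }B_R\times(0,t_0).
\]
Thus \eqref{liouville} holds for large $R$. Letting $n\to\infty$, $\eps\to0$ and $R\to\infty$ proves \eqref{order} for $t\le t_0$.

If \eqref{order} holds for $t<t_*$, where $t_*<T/(1+\delta)$, then it holds at $t_*$ by continuity. We apply what we have just proved to the potentials $U(t_*+\cdot)$ and $V((1+\delta)t_*+\cdot)+\delta t_*$, and find that it holds beyond $t_*$. This proves the claim.

Letting $\delta\to0$ in \eqref{order} we get $U\le V$. By symmetry $U=V$, and hence $u=v$. \qed

\subsection{Example for the sharpness of the Widder theorem}\label{exsec}
Here we prove Theorem \ref{example}. It is enough to take $N=1$. The initial function consists of plateaus separated by empty gaps, and $\ph$ rises steeply just above the height of each plateau. Left alone, the plateaus hardly interact. If one of them is overfilled, it quickly floods the gap on its left and overfills the preceding plateau. The second solution comes from a cascade of this kind which starts at infinity.

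\subsubsection*{The nonlinearity}
Put
\[
\ell_k=4^{k^2},\qquad D_k=\ell_k\ell_{k-1}/100,\qquad g_k=20\sqrt{D_{k-1}} .
\]
We only consider $k\ge k_0$, where $k_0$ is a large absolute constant. Fix smooth non-decreasing functions $f_k$ with $f_k(\sigma)=\sigma^2$ on $[0,1]$ and $f_k(\sigma)=D_k$ for $\sigma\ge1+1/\ell_k$. Let $m_k=\sup_{\sigma>0}\sigma f_k'(\sigma)/f_k(\sigma)\ge2$. Next choose $K_k\ge4$ with $K_{k+1}\ge\ell_k^3K_k$ and $\omega\ge m_k$ on $[K_k,\infty)$. Define
\[
\ph(s)=\frac s{1+s}+\sum_{k\ge k_0}K_kf_k(s/K_k).
\]
Then $\ph$ is smooth, $\ph'>0$, and $\ph'\le2$ on $[0,1]$. On $[K_k,K_{k+1}]$ the terms with index below $k$ are constant and those with index above $k$ are quadratic, so $s\ph'\le m_k\ph\le\omega\ph$. On $[0,K_{k_0}]$ we have $s\ph'\le2\ph$.

Let $K_k^+=(1+1/\ell_k)K_k$. Directly from the definition,
\begin{equation}\label{values}
\ph(K_k)\le3K_k,\qquad D_kK_k<\ph(K_k^+)\le\ph(2K_k)\le2D_kK_k .
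\end{equation}
The function $h(s)=\int_1^s\ph'(\sigma)\sigma^{-1}d\sigma$ maps $(0,\infty)$ onto $\R$. We have $\ph'(s)\le(1+s)^{-2}+4s/K_k$ on $[2K_{k-1},K_k]$, and on $[0,K_k]$ if $k=k_0$. Moreover $h(2K_k)-h(K_k)\le2D_k$ by \eqref{values}. Hence for $k>k_0$
\begin{equation}\label{hbounds}
h(K_k)-h(2K_{k-1})\le5,\qquad h(K_k)\le4D_{k-1}.
\end{equation}

\subsubsection*{The initial values}
Let $a_{k_0}=0$, $b_k=a_k+\ell_k$ and $a_{k+1}=b_k+g_{k+1}$. Let $y_k$ be the midpoint of $[a_k,b_k]$, and $z_k$ that of $[b_{k-1},a_k]$. Take $\xi_k\in C_c^\infty(a_k,b_k)$ and $\tilde\xi_k\in C_c^\infty(y_k,b_k)$ with values in $[0,1]$, equal to $1$ on $[a_k+1,b_k-1]$ and on $[y_k+1,b_k-1]$ respectively. Let $u^n$ and $v^n$ be the bounded solutions in $\R\times[0,1]$ with initial values
\[
u_0^n=\sum_{k=k_0}^nK_k\xi_k,\qquad v_0^n=u_0^n+K_n\tilde\xi_n .
\]
The equation is uniformly parabolic on bounded ranges of $u$. By the classical theory \cite[Chapter V]{LSU}, these solutions exist, are smooth, and obey the comparison principle. Also, local bounds for them imply local bounds for all their derivatives, up to $t=0$. We prove the next three estimates by downward induction on $k$, starting from $k=n$.

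\subsubsection*{Upper bound for $u^n$}
We claim that
\begin{equation}\label{ubound}
u^n\le K_k\quad\text{in }(-\infty,z_{k+1}]\times[0,1],\qquad k_0\le k\le n .
\end{equation}
This is clear for $k=n$. Assume it for some $k>k_0$. Let $\Gamma$ be smooth, even and convex, with $\Gamma''\le2$ and $\Gamma(x)=|x|$ for $|x|\ge1$. With $c=2\sqrt{D_{k-1}}$, put
\[
q(x,t)=c\,\Gamma(x-z_k)-c-2c^2(1-t),\qquad\bar u=h^{-1}(q).
\]
The function $\bar u$ is a supersolution if $q_t\ge\ph'(\bar u)q_{xx}+q_x^2$. For $|x-z_k|\le1$ we have $q\le0$, so $\bar u\le1$ and $\ph'(\bar u)\le2$. Elsewhere $q_{xx}=0$. The inequality therefore follows from $2c^2\ge4c+c^2$.

The endpoints of $[b_{k-1},a_k]$ are at distance $5c$ from $z_k$, so there $q\ge c^2\ge h(K_k)$ by \eqref{hbounds}. As $u_0^n$ vanishes on this interval, comparison gives $u^n(z_k,t)\le1$. Since $u^n_0\le K_{k-1}$ to the left of $z_k$, the maximum principle gives \eqref{ubound} for $k-1$.

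\subsubsection*{Upper bound for $v^n$}
We claim that
\begin{equation}\label{vbound}
v^n\le2K_k\quad\text{in }(-\infty,y_k]\times[0,1],\qquad k_0\le k\le n .
\end{equation}
Again this is clear for $k=n$. Assume it for some $k>k_0$, and let now $c=8D_k/\ell_k=2\ell_{k-1}/25$. Define $\Psi:\R\to(K_{k-1},\infty)$ by
\[
c(x-a_k)=\int_{K_k}^{\Psi(x)}\frac{\ph'(s)}{s-K_{k-1}}\,ds .
\]
Then $\Psi(x+ct)$ solves \eqref{PDE}, and $\Psi\ge v_0^n$ on $(-\infty,y_k]$. By \eqref{values}, $\Psi\ge2K_k$ to the right of $a_k+4D_k/c=y_k$. Hence $v^n\le\Psi(x+ct)$ for $x\le y_k$. By \eqref{hbounds}, $\Psi\le2K_{k-1}$ to the left of $a_k-10/c$. Since $y_{k-1}+c\le a_k-10/c$, we obtain \eqref{vbound} for $k-1$.

\subsubsection*{Lower bound for $v^n$}
Let $W=\int_0^t\ph(v^n)\,ds$, so that $W_t=\ph(v_0^n+W_{xx})$. For $k_0<k\le n$ define on $J_k=[b_{k-1}-1,b_k]$
\[
H_k(x)=\int_{b_{k-1}-1}^x(x-y)\big(K_k^+-v_0^n(y)\big)\,dy .
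\]
We have $0\le K_k^+-u_0^n\le2K_k$ on $J_k$, and $K_k^+-u_0^n=K_k/\ell_k$ on $[a_k+1,b_k-1]$. Thus $\int_{J_k}(K_k^+-u_0^n)\le3K_kg_k$. As $|J_k|\le2\ell_k$ and $v_0^n\ge u_0^n$, we get the first of the two bounds
\begin{equation}\label{Hk}
H_k\le M_k:=6K_kg_k\ell_k,\qquad H_k(b_{k-1})\ge K_k/4\ge M_{k-1}.
\end{equation}
The second holds because $v_0^n\le K_{k-1}$ to the left of $b_{k-1}$. For $k=n$, the extra term $K_n\tilde\xi_n$ gives $H_n(b_n)\le M_n-K_n\ell_n^2/10\le0$. Put
\[
\sigma_k=\frac{M_k}{D_kK_k}=1200\sqrt{\ell_{k-2}/\ell_{k-1}},\qquad t_k=\sum_{j=k+1}^n\sigma_j .
\]
Since $k_0$ is large, all $t_k$ are at most $1$. We claim that
\begin{equation}\label{cascade}
W(b_k,t_k)\ge H_k(b_k)\quad\text{and}\quad W(b_{k-1},t_{k-1})\ge K_k/4,\qquad k_0<k\le n .
\end{equation}
The first inequality holds for $k=n$. Assume it for some $k$, and consider
\[
\zeta=H_k(x)-M_k+D_kK_k(t-t_k)\qquad\text{in }J_k\times[t_k,t_{k-1}].
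\]
We have $\zeta\le H_k$ and $\zeta(\cdot,t_k)\le0$, and $W$ is non-negative and non-decreasing in $t$. So $\zeta\le W$ on the parabolic boundary. At a positive maximum of $\zeta-W$ we would have
\[
D_kK_k\ge W_t\ge\ph(v_0^n+H_k'')=\ph(K_k^+),
\]
contrary to \eqref{values}. Hence $W(\cdot,t_{k-1})\ge H_k$. By \eqref{Hk}, this gives the second inequality in \eqref{cascade} for $k$ and the first one for $k-1$.

\subsubsection*{Conclusion}
By \eqref{ubound} and \eqref{vbound}, subsequences of $u^n$ and $v^n$ converge locally smoothly in $\R\times[0,1]$ to non-negative solutions $u$ and $v$. Both have the initial value $\sum_kK_k\xi_k$. However, by \eqref{values}, \eqref{ubound} and \eqref{cascade},
\[
\int_0^1\ph(u(b_k,t))\,dt\le3K_k<\frac{K_{k+1}}4\le\int_0^1\ph(v(b_k,t))\,dt .
\]
Thus $u\ne v$. \qed

\begin{thebibliography}{99}

\bibitem{AK} \textsc{Andreucci D. and Korten M.K.} Initial traces of solutions to a one-phase Stefan problem in an infinite strip. \emph{Rev. Mat. Iberoamericana} \textbf{9} (1993), 315--332.

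\bibitem{Ar} \textsc{Aronson D.G.} Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} \textbf{22} (1968), 607--694.

\bibitem{AC} \textsc{Aronson D.G. and Caffarelli L.A.} The initial trace of a solution of the porous medium equation. \emph{Trans. Amer. Math. Soc.} \textbf{280} (1983), 351--366.

\bibitem{AJ} \textsc{Avelin B. and Julin V.} A Carleson type inequality for fully nonlinear elliptic equations with non-Lipschitz drift term. \emph{J. Funct. Anal.} \textbf{272} (2017), 3176--3215.

\bibitem{BCP} \textsc{B\'enilan P., Crandall M.G. and Pierre M.} Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values. \emph{Indiana Univ. Math. J.} \textbf{33} (1984), 51--87.

\bibitem{BC} \textsc{Brezis H. and Crandall M.G.} Uniqueness of solutions of the initial-value problem for $u_t-\Delta\ph(u)=0$. \emph{J. Math. Pures Appl.} \textbf{58} (1979), 153--163.

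\bibitem{CFMS} \textsc{Caffarelli L., Fabes E., Mortola S. and Salsa S.} Boundary behavior of nonnegative solutions of elliptic operators in divergence form. \emph{Indiana Univ. Math. J.} \textbf{30} (1981), 621--640.

\bibitem{DK1} \textsc{Dahlberg B.E.J. and Kenig C.E.} Non-negative solutions of the porous medium equation. \emph{Comm. Partial Differential Equations} \textbf{9} (1984), 409--437.

\bibitem{DK2} \textsc{Dahlberg B.E.J. and Kenig C.E.} Non-negative solutions of generalized porous medium equations. \emph{Rev. Mat. Iberoamericana} \textbf{2} (1986), 267--305.

\bibitem{DK3} \textsc{Dahlberg B.E.J. and Kenig C.E.} Non-negative solutions to fast diffusions. \emph{Rev. Mat. Iberoamericana} \textbf{4} (1988), 11--29.

\bibitem{DK4} \textsc{Dahlberg B.E.J. and Kenig C.E.} Weak solutions of the porous medium equation. \emph{Trans. Amer. Math. Soc.} \textbf{336} (1993), 711--725.

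\bibitem{DaK} \textsc{Daskalopoulos P. and Kenig C.E.} \emph{Degenerate diffusions. Initial value problems and local regularity theory.} European Mathematical Society, Z\"urich, 2007.

\bibitem{Do} \textsc{Domar Y.} On the existence of a largest subharmonic minorant of a given function. \emph{Ark. Mat.} \textbf{3} (1957), 429--440.

\bibitem{GMPS} \textsc{Grillo G., Muratori M., Petitt T. and Simonov N.} A porous medium equation with rough weights: sharp Widder theory. arXiv:2506.08159 (2025).

\bibitem{HP} \textsc{Herrero M.A. and Pierre M.} The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$. \emph{Trans. Amer. Math. Soc.} \textbf{291} (1985), 145--158.

\bibitem{Ho} \textsc{H\"ormander L.} \emph{The analysis of linear partial differential operators I.} Springer, Berlin, 1983.

\bibitem{Ka} \textsc{Kato T.} Schr\"odinger operators with singular potentials. \emph{Israel J. Math.} \textbf{13} (1972), 135--148.

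\bibitem{Ko} \textsc{Korten M.K.} Nonnegative solutions of $u_t=\Delta(u-1)_+$: regularity and uniqueness for the Cauchy problem. \emph{Nonlinear Anal.} \textbf{27} (1996), 589--603.

\bibitem{LSU} \textsc{Ladyzhenskaya O.A., Solonnikov V.A. and Ural'tseva N.N.} \emph{Linear and quasilinear equations of parabolic type.} American Mathematical Society, Providence, RI, 1968.

\bibitem{LS} \textsc{Lewy H. and Stampacchia G.} On the smoothness of superharmonics which solve a minimum problem. \emph{J. Analyse Math.} \textbf{23} (1970), 227--236.

\bibitem{P} \textsc{Pierre M.} Uniqueness of the solutions of $u_t-\Delta\ph(u)=0$ with initial datum a measure. \emph{Nonlinear Anal.} \textbf{6} (1982), 175--187.

\bibitem{Sa} \textsc{Salsa S.} Some properties of nonnegative solutions of parabolic differential operators. \emph{Ann. Mat. Pura Appl.} \textbf{128} (1981), 193--206.

\bibitem{V} \textsc{V\'azquez J.L.} \emph{The porous medium equation. Mathematical theory.} Oxford University Press, Oxford, 2007.

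\bibitem{W} \textsc{Widder D.V.} Positive temperatures on an infinite rod. \emph{Trans. Amer. Math. Soc.} \textbf{55} (1944), 85--95.

\end{thebibliography}
\end{document}
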